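# Kashiwara conjugation and enhanced solutions: a proof by Yoneda's lemma and a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohl proved that the enhanced de Rham functor takes Kashiwara's conjugation of holonomic D-modules to complex conjugation. We give a shorter proof. Yoneda's lemma produces the comparison morphism, and its universal property makes it an isomorphism on stalks. Curve selection and Cramer's rule then show that it is an isomorphism.

## 1. Introduction

Let $X$ be a complex manifold of dimension $d$, let $\bar X$ be its conjugate, and let $\mathcal Db_X$ be the sheaf of distributions. Write $\mathbb D$ for the duality of D-modules. Kashiwara's *Hermitian dual* and *conjugate* of $M\in \mathrm D^b_{\rm hol}(\mathcal D_X)$ are
$$C_X(M)=R\mathcal Hom_{\mathcal D_X}(M,\mathcal Db_X),\qquad c(M)=C_{\bar X}(\mathbb D\overline M).$$
They are complexes of $\mathcal D_{\bar X}$-modules and $\mathcal D_X$-modules respectively.

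Let $S_X=\mathcal Sol^{\rm E}_X$ and $\mathcal{DR}^{\rm E}_X$ be the enhanced solution and de Rham functors of D'Agnolo and Kashiwara [DK16]. Since $X$ and $\bar X$ have the same underlying real manifold, $S_X$ and $S_{\bar X}$ take values in the same category $\mathrm E^b(\mathrm I\mathbb C_X)$.

**Theorem** (Hohl [H, Proposition 3.7 and Theorem 3.9]). *For every complex manifold $X$ there are isomorphisms, functorial in $M\in \mathrm D^b_{\rm hol}(\mathcal D_X)$,*
$$S_X(\mathbb DM)\simeq S_{\bar X}(C_XM),\tag{1}$$
$$S_X(c(M))\simeq\overline{S_X(M)},\qquad \mathcal{DR}^{\rm E}_X(c(M))\simeq\overline{\mathcal{DR}^{\rm E}_X(M)}.\tag{2}$$

This is the title theorem of [H]. The descent theorems in the later sections of that paper are independent of it and are not treated here.

### Previous results

Kashiwara [K] proved the analogue for the classical de Rham functor. He conjectured that $C_X$ preserves holonomicity, and Sabbah and Mochizuki proved this [S00, M11].

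To my knowledge, Hohl's is the only proof of the Theorem in the literature. It has four parts.

1. A comparison morphism is constructed by multiplying tempered functions with tempered distributions. It is then constructed again on real blow-ups.
2. A dévissage reduces the problem to modules with good normal form.
3. Mochizuki's theorems on the behaviour of $C_X$ under proper direct image and localization are used to carry out this reduction and to descend from the blow-up.
4. Sabbah's computation of the normal form of $C_X(M)$ in several variables reduces the problem to exponential modules.

### What is new

The proof below uses none of these four parts and no lemma of [H]. It rests on two statements, both proved here.

- Distribution-valued pairings of holonomic complexes are the same as morphisms between enhanced solution complexes (Lemma 1).
- Such a morphism is invertible as soon as it is invertible on stalks (Proposition 3).

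We never compute an exponential factor or a Stokes matrix of $C_X(M)$.

Like Hohl's proof, ours takes as background the D'Agnolo–Kashiwara correspondence and the holonomicity of $C_X(M)$. These are deep theorems, and we do not reprove them. The second is used only as a finiteness statement, so that results about arbitrary holonomic complexes apply to $C_X(M)$. It does not identify $S_{\bar X}(C_XM)$; that is done in Sections 3 and 4.

## 2. Background

We write $f^{-1},f^!,f_*$ for the operations on enhanced ind-sheaves, $\otimes^+$ and $R\mathcal Ihom^+$ for convolution and its adjoint, and $\mathrm D^{\rm E}$ for duality. Put $K_Z=\pi^{-1}\mathbb C_Z\otimes K$. The *stalk* of $K$ at $x$ is $i_x^{-1}K$, where $i_x\colon\{x\}\to X$. Cohomology $H^j$ refers to the standard t-structure, for which inverse images and $K\mapsto K_Z$ are exact.

Apart from the formalism of these operations, we use the following facts.

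**(A) The Riemann–Hilbert correspondence** [DK16, §§9.1–9.5]. The contravariant triangulated functor $S_X$ is fully faithful on $\mathrm D^b_{\rm hol}(\mathcal D_X)$. It takes values in the triangulated subcategory of $\mathbb R$-constructible objects. For holonomic complexes and holomorphic maps $f$ there are natural isomorphisms
$$S(\mathrm Df^*M)\simeq f^{-1}S(M),\qquad S(M\otimes^{\rm D}M')\simeq S(M)\otimes^+S(M'),$$
$$\mathrm D^{\rm E}S_X(M)\simeq S_X(\mathbb DM)[2d]\simeq\mathcal{DR}^{\rm E}_X(M)[d].$$
The delta module $B_x$ at a point $x$ satisfies $S_X(B_x)\simeq i_{x*}\mathbb C^{\rm E}[-d]$.

**(B) Distributions are tempered boundary values.** The diagonal $\delta\colon X\to Y=X\times\bar X$ makes $Y$ a complexification of the oriented real manifold $X$. In the derived category of $\delta^{-1}\mathcal D_Y$-modules,
$$\mathcal Db_X\simeq R\mathcal Hom^{\rm E}(\mathbb C^{\rm E}_X,\delta^!\mathcal O^{\rm E}_Y[2d]).$$
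This is the classical formula $\delta_*\mathcal Db_X\simeq R\mathcal Hom(\mathbb C_{\delta(X)},\mathcal O^{\rm t}_Y)[2d]$ of [KS16, Example 3.4] in enhanced notation. Indeed, $R\mathcal Ihom^{\rm E}(\mathbb C^{\rm E},-)$ sends $\mathcal O^{\rm E}_Y$ to $\mathcal O^{\rm t}_Y$ [DK16, §8] and commutes with $\delta^!$ [DK21, §3.1].

**(C) Constructible objects.** Let $Z\subset X$ be locally closed, subanalytic and relatively compact. Let $f>g$ be continuous functions on $Z$ whose graphs are subanalytic in $X\times\overline{\mathbb R}$. We allow $g\equiv-\infty$. Put
$$\mathbb E_Z^{f\rhd g}=\mathbb C^{\rm E}_X\otimes^+\mathbb C_{\{x\in Z,\ -f(x)\le t<-g(x)\}},\qquad \mathbb E^f_Z=\mathbb E_Z^{f\rhd-\infty}.$$

- **(C1)** If $K$ is $\mathbb R$-constructible, then $X$ has a locally finite partition into such sets $Z$, with each $K_Z$ a finite sum of shifts of objects $\mathbb E_Z^{f\rhd g}$.
- **(C2)** $\mathbb E_Z^{f\rhd g}=0$ if and only if $f-g$ is bounded on $Z$.
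- **(C3)** If $Z$ is open and connected, then $\operatorname{Hom}(\mathbb E_Z^f,\mathbb E_Z^{f'})$ is $\mathbb C$ when $f'-f$ is bounded above, and is $0$ otherwise. A morphism acts on each stalk over $Z$ by the corresponding scalar.

Statement (C1) is [DK16, Lemma 4.9.9]. The other two follow directly from the formula for morphisms in [DK16, Proposition 4.7.9]; see also [DK18, §3.2]. In particular, an $\mathbb R$-constructible object on a point is a finite sum of shifts of $\mathbb C^{\rm E}$.

**(D) The Hukuhara–Turrittin theorem in one variable** [DK18, §§1.9 and 6.2]. Let $M$ be a holonomic module on a disc, and replace it by its pullback under $z\mapsto z^n$ for sufficiently divisible $n$. Then there is a list $\varphi_1,\dots,\varphi_r\in z^{-1}\mathbb C[z^{-1}]$, with repetitions allowed, such that
$$S(M)_V\simeq\bigoplus_{k=1}^r\mathbb E_V^{\operatorname{Re}\varphi_k}$$
for every direction at $0$ and every sufficiently small open sector $V$ around that direction. In particular, $S(M)_V$ is concentrated in degree $0$.

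**(E) Holonomicity** [S00, §II.3], [M11, Corollary 4.19]; see also [S13, §12.6]. The functor $C_X$ sends $\mathrm D^b_{\rm hol}(\mathcal D_X)$ to $\mathrm D^b_{\rm hol}(\mathcal D_{\bar X})$.

## 3. The comparison morphism

The first lemma applies the usual computation of Hom by restriction to the diagonal, with the totally real diagonal of $X\times\bar X$ in place of the complex diagonal of $X\times X$.

**Lemma 1.** *There is a bijection*
$$\theta\colon\operatorname{Hom}_{\mathrm D^b(\mathcal D_{\bar X})}(N,C_XM)\xrightarrow{\ \sim\ }\operatorname{Hom}\big(S_X(\mathbb DM),S_{\bar X}(N)\big),$$
*natural in $M\in\mathrm D^b_{\rm hol}(\mathcal D_X)$ and $N\in\mathrm D^b_{\rm hol}(\mathcal D_{\bar X})$.*

*Proof.* Let $M\boxtimes N$ be the external product, a holonomic complex on $Y=X\times\bar X$. The complex $\delta^{-1}(M\boxtimes N)$ is obtained from $M\otimes_{\mathbb C}N$ by the flat extension of scalars $\mathcal D_X\otimes_{\mathbb C}\mathcal D_{\bar X}\to\delta^{-1}\mathcal D_Y$. Tensor–hom adjunction, (B) and the definition $S_Y=R\mathcal Hom_{\mathcal D_Y}(-,\mathcal O_Y^{\rm E})$ give
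$$\begin{aligned}
R\mathcal Hom_{\mathcal D_{\bar X}}(N,C_XM)
&\simeq R\mathcal Hom_{\delta^{-1}\mathcal D_Y}\big(\delta^{-1}(M\boxtimes N),\mathcal Db_X\big)\\
&\simeq R\mathcal Hom^{\rm E}\big(\mathbb C^{\rm E}_X,\ \delta^!S_Y(M\boxtimes N)[2d]\big).
\end{aligned}$$

The external product is the tensor product of the pullbacks by the two projections of $Y$. Each projection composed with $\delta$ is the identity. Using (A), $\dim Y=2d$ and $\delta^!\mathrm D^{\rm E}\simeq\mathrm D^{\rm E}\delta^{-1}$, we get
$$\begin{aligned}
\delta^!S_Y(M\boxtimes N)[2d]
&\simeq \big(\mathrm D^{\rm E}\delta^{-1}S_Y(\mathbb DM\boxtimes\mathbb DN)\big)[-2d]\\
&\simeq \mathrm D^{\rm E}\big(S_X(\mathbb DM)\otimes^+S_{\bar X}(\mathbb DN)\big)[-2d]\\
&\simeq R\mathcal Ihom^+\big(S_X(\mathbb DM),S_{\bar X}(N)\big).
\end{aligned}$$

Substitute this into the first display and apply $H^0R\Gamma(X;-)$. Since $\mathbb C_X^{\rm E}\otimes^+K\simeq K$ for $\mathbb R$-constructible $K$, we obtain $\theta$. Every step is natural in $M$ and $N$. ∎

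By (E) we may take $N=C_XM$. Define
$$u_M=\theta(\mathrm{id}_{C_XM})\colon\ S_X(\mathbb DM)\longrightarrow S_{\bar X}(C_XM).$$
Naturality of $\theta$ shows that $u_M$ is natural in $M$, and that
$$\theta(h)=S_{\bar X}(h)\circ u_M\qquad\text{for every }h\colon N\to C_XM.\tag{3}$$

**Lemma 2.** *The morphism $u_M$ is an isomorphism on every stalk.*

*Proof.* The map $\theta$ is bijective and $S_{\bar X}$ is fully faithful. By (3), composition with $u_M$ is therefore a bijection
$$\operatorname{Hom}\big(S_{\bar X}(C_XM),S_{\bar X}(N)\big)\xrightarrow{\ \sim\ }\operatorname{Hom}\big(S_X(\mathbb DM),S_{\bar X}(N)\big)$$
for every holonomic complex $N$. Hence the cone $Q$ of $u_M$ satisfies $\operatorname{Hom}(Q,S_{\bar X}(N))=0$ for all such $N$.

Taking for $N$ the shifts of $B_x$ gives $\operatorname{Hom}(i_x^{-1}Q,\mathbb C^{\rm E}[k])=0$ for all $k$. As $i_x^{-1}Q$ is a finite sum of shifts of $\mathbb C^{\rm E}$, it is zero. ∎

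## 4. Stalks suffice

Stalks do not detect isomorphisms of general $\mathbb R$-constructible objects. For example, if $Z\subset\mathbb C$ is the punctured unit disc, the canonical morphism $\mathbb E_Z^{1/|z|}\to\mathbb E_Z^0$ is invertible on stalks but is not invertible. For solution complexes, Liouville's theorem rules this out.

**Proposition 3.** *Let $M\in\mathrm D^b_{\rm hol}(\mathcal D_X)$ and $N\in\mathrm D^b_{\rm hol}(\mathcal D_{\bar X})$. If $u\colon S_X(M)\to S_{\bar X}(N)$ is an isomorphism on every stalk, then $u$ is an isomorphism.*

The idea of testing enhanced ind-sheaves on curves is due to Mochizuki [M16], although we do not use his theorem. Step 2 below is a form of the classical strictness of morphisms of Stokes-filtered local systems, due to Deligne and Malgrange; see [S13, Chapter 3].

*Proof.* Suppose that the cone $Q$ of $u$ is nonzero.

**Step 1: reduction to a disc.** Take a partition for $Q$ as in (C1). Vanishing is local, so by excision some $Q_Z$ is nonzero. By (C2), it has as a summand a shift of some $\mathbb E_Z^{f\rhd g}$ with $f-g$ unbounded.

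Put $h=1/(1+f-g)$, with $h=0$ if $g\equiv-\infty$. This subanalytic function has infimum $0$ on the relatively compact set $Z$. So the closure of its graph contains a point $(x_0,0)$. Apply the curve selection lemma [KS90, §8.2] to the graph at that point. We obtain a real analytic germ $\gamma\colon(\mathbb R,0)\to(X,x_0)$, possibly constant, such that
$$\gamma(s)\in Z\ \text{ for small }s>0,\qquad (f-g)(\gamma(s))\to+\infty\ \text{ as }s\to0^+.$$

In holomorphic coordinates on $X$, the germ $\gamma$ is a convergent power series. It therefore extends to a holomorphic map $\gamma\colon\Delta\to X$ from a disc. For every small $\varepsilon>0$, the object $(\gamma^{-1}Q)_{(0,\varepsilon)}$ has a shift of $\mathbb E_{(0,\varepsilon)}^{f\circ\gamma\,\rhd\,g\circ\gamma}$ as a summand, so it is nonzero by (C2). This remains true if $\gamma(z)$ is replaced by $\gamma(z^n)$.

The same map $\gamma$ is also holomorphic from $\bar\Delta$ to $\bar X$. By (A), $\gamma^{-1}u$ again satisfies the hypotheses of the proposition. We may thus assume that $X=\Delta$, that
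$$Q_{(0,\varepsilon)}\ne0\quad\text{for all small }\varepsilon>0,\tag{4}$$
and that (D) holds for all cohomology modules of $M$ and $N$ without further ramification.

**Step 2: the determinant.** Cover a punctured neighbourhood of $0$ by finitely many open sectors $V$ on which all these decompositions hold. Each $S(H^jM)_V$ is concentrated in degree $0$, so the truncation triangles give
$$H^j(S(M)_V)\simeq S(H^{-j}M)_V.$$
The same holds for $N$.

Fix $j$. Then $H^j(u_V)$ is a morphism
$$\bigoplus_k\mathbb E_V^{\operatorname{Re}\varphi_k}\longrightarrow\bigoplus_l\mathbb E_V^{\operatorname{Re}\psi_l},$$
where the lists $\varphi_k,\psi_l\in z^{-1}\mathbb C[z^{-1}]$ do not depend on $V$. Here we have conjugated the antiholomorphic exponents of $N$, which does not change their real parts.

By (C3), such a morphism is the same as a constant matrix $A_V=(a_{lk})$ for which
$$G_V(z)=\big(a_{lk}\,e^{\psi_l(z)-\varphi_k(z)}\big)_{l,k}=\operatorname{diag}(e^{\psi_l})\,A_V\operatorname{diag}(e^{-\varphi_k})$$
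is bounded on $V$. The matrix $A_V$ is the induced map on a stalk, so it is square and invertible by hypothesis. We have
$$\det G_V=e^{\chi}\det A_V,\qquad\text{where }\ \chi=\sum_l\psi_l-\sum_k\varphi_k\in z^{-1}\mathbb C[z^{-1}].$$

Thus $e^\chi$ is bounded on each sector, and hence on a punctured neighbourhood of $0$. As a function of $1/z$ it is then entire and bounded. Liouville's theorem gives $\chi=0$.

Consequently $\det G_V$ is a nonzero constant. By Cramer's rule,
$$G_V^{-1}=\operatorname{diag}(e^{\varphi_k})\,A_V^{-1}\operatorname{diag}(e^{-\psi_l})$$
is bounded on $V$. By (C3) again, $A_V^{-1}$ defines a morphism, and it is inverse to $H^j(u_V)$.

This holds for every $j$, so $Q_V=0$ for every sector $V$ of the cover. One of these sectors contains an interval $(0,\varepsilon)$, which contradicts (4). ∎

## 5. Proof of the Theorem

By Lemma 2 and Proposition 3, the natural morphism $u_M$ is an isomorphism. This proves (1).

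Apply (1) to the complex $\mathbb D\overline M$ on $\bar X$:
$$S_X(c(M))=S_X(C_{\bar X}\mathbb D\overline M)\simeq S_{\bar X}(\mathbb D\mathbb D\overline M)\simeq S_{\bar X}(\overline M)=\overline{S_X(M)}.$$
The last equality is transport of structure. Complex conjugation commutes with $\mathrm D^{\rm E}$, so (A) gives
$$\mathcal{DR}^{\rm E}_X(c(M))\simeq\big(\mathrm D^{\rm E}S_X(c(M))\big)[-d]\simeq\overline{\mathrm D^{\rm E}S_X(M)}\,[-d]\simeq\overline{\mathcal{DR}^{\rm E}_X(M)}.$$
This proves (2). ∎

Applying $\mathrm D^{\rm E}$ to (1) gives it in the form used in [H], namely $\mathcal{DR}^{\rm E}_{\bar X}(C_XM)[-d]\simeq S_X(M)$.
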